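\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ee}{\mathfrak{e}}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Kl}{Kl}
\newcommand{\pet}[2]{\langle #1,#2\rangle_{\mathrm{Pet}}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\ #3&#4\end{smallmatrix}\right)}

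\title[Kudla--Millson theta functions via raising operators]{The Lefschetz decomposition of Kudla--Millson theta functions via raising operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F27, 11F46, 14C25, 14G35.}

\begin{document}

\begin{abstract}
Bruinier and Zuffetti proved that the Lefschetz components of the cohomology class of the Kudla--Millson theta function are its Eisenstein, Klingen and cuspidal components. Their proof rests on the generation of Hodge classes by special cycles, the Siegel--Weil formula and the doubling method. We give a short proof that uses none of these. The dual Lefschetz operator sends the Kudla--Millson Schwartz form into the image of the symplectic raising operators, so that after one integration by parts the lift of a holomorphic cusp form is primitive at every point. The argument also determines the Lefschetz components in about twice the original range of genera.
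\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The special cycles of codimension~$g$ on an orthogonal Shimura variety~$X$ are encoded in a single object, the theta function~$\Theta_g$ of Kudla and Millson~\cite{KM90}. Its cohomology class~$[\Theta_g]$ is a Siegel modular form of genus~$g$ with values in~$H^{g,g}(X)$. One can therefore decompose it using either the K\"ahler geometry of~$X$ or the theory of Eisenstein series. Bruinier and Zuffetti~\cite{BZ} discovered that the two decompositions agree.

In this paper we derive their theorem from an identity in the exterior algebra of one cotangent space of~$X$.

\subsection{The two decompositions}
Let~$L$ be an even lattice of signature~$(n,2)$, not necessarily unimodular, and put~$k=1+n/2$. Let~$\DD$ be the associated connected Hermitian symmetric domain. Let~$X=\Gamma\backslash\DD$, where~$\Gamma$ is a finite index subgroup of~$\mathrm{O}^+(L)$ acting trivially on~$D_L=L'/L$. The first Chern form~$\omega$ of the Hodge bundle is a K\"ahler form on~$X$. We write~$\LL$ for the wedge product with~$\omega$ and~$\Lambda$ for its pointwise adjoint. A differential form is \emph{primitive} if~$\Lambda$ annihilates it.

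Suppose that~$g<(n+2)/4$. Then the de Rham and the~$L^2$-cohomology of~$X$ agree up to degree~$2g$, and there is a \emph{Lefschetz decomposition}
\begin{equation}\label{eq:lef}
H^{g,g}(X)=\bigoplus_{r=0}^g\LL^{g-r}H^{r,r}_0(X),
\end{equation}
where~$H_0^{r,r}(X)$ is the primitive cohomology. The component of index~$r=g$ of a class~$c$ is its \emph{primitive part}~$c_0$.

Let~$M^k_g$ and~$S^k_g$ be the spaces of Siegel modular forms and of cusp forms of weight~$k$ and genus~$g$ for the Weil representation of~$L$, with~$M^k_0=S^k_0=\CC$. Every~$f\in S^k_r$ with~$r\le g$ has a Klingen Eisenstein series~$E^k_{g,r}(f)\in M^k_g$, and~$E^k_{g,g}(f)=f$. The elements of
\begin{equation}\label{eq:mod}
\bigoplus_{r=0}^g M^k_{g,r},\qquad\text{where } M^k_{g,r}=E^k_{g,r}(S^k_r),
\end{equation}
are called \emph{almost cusp forms}, and~\eqref{eq:mod} gives their \emph{modular decomposition}. For unimodular~$L$ they exhaust~$M^k_g$. Let~$\Kl^k_{g,g-1}$ be the linear map on almost cusp forms of genus~$g-1$ that sends~$E^k_{g-1,r}(f)$ to~$E^k_{g,r}(f)$.

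\subsection{The main result}
The following is~\cite[Theorem~1.1]{BZ}, in the version for arbitrary even lattices given in~\cite[Section~6]{BZ}.

\begin{thm}[Bruinier--Zuffetti]\label{thm:main}
Let~$1\le g<(n+2)/4$. The class~$[\Theta_g]$ is an almost cusp form, and
\begin{equation}\label{eq:primpart}
[\Theta_g]_0=[\Theta_g]+\LL\circ\Kl^k_{g,g-1}\big([\Theta_{g-1}]\big)\ \in\ S^k_g\otimes H^{g,g}_0(X).
\end{equation}
Moreover
\begin{equation}\label{eq:dec}
[\Theta_g]=\sum_{r=0}^g(-\LL)^{g-r}\circ E^k_{g,r}\big([\Theta_r]_0\big),
\end{equation}
and the~$r$-th summand belongs to~$M^k_{g,r}\otimes\LL^{g-r}H_0^{r,r}(X)$. Thus~\eqref{eq:dec} is both the modular and the Lefschetz decomposition of~$[\Theta_g]$. These statements hold in de Rham cohomology and in~$L^2$-cohomology.
\end{thm}

The difficult step is to show that for every~$f\in S^k_g$ the \emph{Kudla--Millson lift}
\[
\eta_f=\pet{\Theta_g}{f}
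\]
has a primitive cohomology class. In~\cite{BZ}, which contains the only proof known to us, this is done globally. By the theorem of Bergeron, Li, Millson and Moeglin~\cite{BLMM17}, which relies on Arthur's endoscopic classification, it suffices to pair the lift with special cycles. The Siegel--Weil formula expresses these pairings through an Eisenstein series of genus~$2g-1$. They then vanish by a vector-valued extension of B\"ocherer's pullback formula~\cite{Boe83}.

We replace these three steps by a pointwise statement.

\begin{thm}\label{thm:pointwise}
For all~$n,g\ge1$ and all~$f\in S^k_g$, the differential form~$\eta_f$ satisfies~$\Lambda\eta_f=0$.
\end{thm}

The idea of the proof is as follows. At a point of~$\DD$, the Kudla--Millson Schwartz form~$\varphi_g$ is obtained by applying to the Gaussian a product of~$2g$ one-forms whose coefficients are creation operators~$a^+_{pj}$. The operator~$\Lambda$ deletes two of these factors and leaves a sum~$\sum_p a^+_{pj}a^+_{pl}$ in their place. This sum acts as a raising operator of~$\Sp_{2g}(\RR)$. Its adjoint is a lowering operator, which annihilates~$f$ because~$f$ is holomorphic.

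That the theta lift of a holomorphic form detects only the pluriharmonic part of a polynomial is a classical principle, going back to Kashiwara--Vergne~\cite{KV78} and Howe~\cite{How89}. Instances in genus one are~\cite[Theorem~4.2]{MS23} and, for the Kudla--Millson kernel of weight~$3/2$, \cite[Lemma~4.11]{Du26}. The relation between Kudla--Millson forms and pluriharmonic polynomials is studied in~\cite{BMM17}. Our contribution is the observation that this principle, applied to~$\Lambda\varphi_g$, suffices for Theorem~\ref{thm:main}. No result of these papers is needed below.

From~\cite{BZ} we keep the plan of the final step, an induction on~$g$ that compares the Siegel operator with~$\LL$. We prove the lemmas it requires. Apart from textbook material, we quote four published results. Three of them are already needed to state Theorem~\ref{thm:main}: the modularity theorem of Kudla and Millson, the comparison of~$L^2$ and de Rham cohomology, and the convergence of the classical majorant of Klingen Eisenstein series. The fourth is Weil's convergence criterion for theta integrals. All four are also used in~\cite{BZ}.

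\subsection{The range of the genus}
Since Theorem~\ref{thm:pointwise} holds for every~$g$, we can work under the assumption
\begin{equation}\label{eq:range}
2g<n-1\qquad\text{or}\qquad(n,g)=(3,1),
\end{equation}
under which~\eqref{eq:lef} is still available. It follows from~$1\le g<(n+2)/4$, that is, from~$n\ge4g-1$. In this larger range, Theorem~\ref{thm:general} characterizes every Lefschetz component of~$[\Theta_g]$, and identifies it with the corresponding term of~\eqref{eq:dec} whenever that Eisenstein series is in its range of convergence. We do not consider analytically continued Eisenstein series.

\section{Siegel modular forms for the Weil representation}

This section fixes the notation for modular forms and proves the two properties of Klingen Eisenstein series that we use.

\subsection{The Schr\"odinger model}
Let~$V=L\otimes\RR$. For~$v\in V^g$ put~$q(v)=\frac12((v_j,v_l))_{j,l}$, and write~$e(t)=\exp(2\pi it)$. Points of the Siegel upper half-space~$\HH_g$ are written as~$\tau=x+iy$. The group~$\Mp_{2g}(\RR)$ consists of the pairs~$(\sm ABCD,\phi)$ with~$\sm ABCD\in\Sp_{2g}(\RR)$ and~$\phi$ a holomorphic square root of~$\det(C\tau+D)$. It acts smoothly on the Schwartz space~$\mathcal S(V^g)$ by the Weil representation~\cite{Wei64}. The elements~$T_B=(\sm IB0I,1)$ and~$U_A=(\sm A00{A^{-t}},\phi)$ act by
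\begin{equation}\label{eq:schr}
T_B\psi(v)=e\big(\tr q(v)B\big)\psi(v),\qquad U_A\psi(v)=\phi^{-2k}\psi(vA),
\end{equation}
and the lifts of~$\sm0{-I}I0$ act by multiples of the Fourier transform.

Let~$(\ee_\mu)$ be the standard orthonormal basis of~$\CC[D_L^g]$, and put
\[
\theta(\psi)=\sum_{\lambda\in(L')^g}\psi(\lambda)\,\ee_\lambda\in\CC[D_L^g].
\]
The finite Weil representation~$\rho_g$ is the unitary representation of~$\Mp_{2g}(\ZZ)$ on~$\CC[D_L^g]$ determined by the theta transformation law
\begin{equation}\label{eq:theta}
\theta(\gamma\psi)=\rho_g(\gamma)\theta(\psi).
\end{equation}
In particular, for~$B\in\Sym_g(\ZZ)$ and~$A\in\GL_g(\ZZ)$ we have
\begin{equation}\label{eq:rho}
\rho_g(T_B)\ee_\mu=e\big(\tr q(\mu)B\big)\ee_\mu,\qquad\rho_g(U_A)\ee_\mu=\phi^{-2k}\ee_{\mu A^{-1}}.
\end{equation}
For~$r\le g$ we embed~$\Mp_{2r}$ in~$\Mp_{2g}$ so that it acts on the first~$r$ variables of a Schwartz function. By~\eqref{eq:theta}, the group~$\Mp_{2r}(\ZZ)$ then acts on~$\CC[D_L^g]=\CC[D_L^r]\otimes\CC[D_L^{g-r}]$ through~$\rho_r\otimes1$.

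\subsection{Modular forms and the Siegel operator}
For~$F\colon\HH_g\to\CC[D_L^g]$ and~$\gamma=(M,\phi)$ in~$\Mp_{2g}(\ZZ)$ put
\[
(F|\gamma)(\tau)=\phi(\tau)^{-2k}\rho_g(\gamma)^{-1}F(\gamma\tau).
\]
The space~$M^k_g$ consists of the invariant holomorphic functions with a Fourier expansion~$\sum_{T\ge0}c_T\,e(\tr T\tau)$, and~$S^k_g$ of those for which only~$T>0$ occur. The \emph{Siegel operator}
\[
\Phi F(\tau)=\lim_{t\to\infty}F\sm\tau00{it}\in\CC[D_L^{g-1}]\otimes\CC[D_L],\qquad\tau\in\HH_{g-1},
\]
retains the terms with~$T_{gg}=0$. Every singular~$T$ is~$\GL_g(\ZZ)$-equivalent to such a matrix. Hence~$S^k_g$ is the kernel of~$\Phi$ on~$M^k_g$.

Let~$\mathcal F_g$ be Siegel's fundamental domain. On~$\mathcal F_g$ we have~$y\ge cI$ for some~$c>0$, and cusp forms decay exponentially in~$\tr y$. So the Petersson product
\[
\pet Ff=\int_{\mathcal F_g}\langle F(\tau),f(\tau)\rangle\det y^{k-g-1}\,dx\,dy
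\]
converges if~$f\in S^k_g$ and~$F$ has polynomial growth on~$\mathcal F_g$. It is linear in~$F$.

\subsection{Klingen Eisenstein series}
Let~$0\le r\le g$, and denote by~$\tau^*$ the upper left~$r\times r$ block of~$\tau$. The last~$g-r$ rows of~$\gamma\in\Mp_{2g}(\ZZ)$ span a primitive isotropic sublattice~$W_\gamma$ of~$\ZZ^{2g}$. Let~$C_{g,r}$ be the Klingen parabolic subgroup, consisting of the~$\gamma$ with~$W_\gamma=W_1$. Then~$\gamma\mapsto W_\gamma$ identifies~$C_{g,r}\backslash\Mp_{2g}(\ZZ)$ with the set of all primitive isotropic sublattices of rank~$g-r$.

The group~$C_{g,r}$ is generated by~$\Mp_{2r}(\ZZ)$, the~$T_B$ with~$B^*=0$, and the~$U_A$ with~$A=\sm{I_r}0{\ast}{\ast}$. For~$f\in S^k_r$, the function~$\tilde f(\tau)=f(\tau^*)\otimes\ee_0$ is invariant under these generators by~\eqref{eq:rho}. We may thus define
\[
E^k_{g,r}(f)=\sum_{\gamma\in C_{g,r}\backslash\Mp_{2g}(\ZZ)}\tilde f|\gamma .
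\]
The next result is due to Klingen in the scalar case~\cite[Section~5]{Kli90}; compare~\cite[Section~3]{BZ}.

\begin{prop}\label{prop:klingen}
Let~$r<g$, $k>g+r+1$ and~$f\in S^k_r$. Then~$E^k_{g,r}(f)$ converges to an element of~$M^k_g$, and
\[
\Phi E^k_{g,r}(f)=E^k_{g-1,r}(f)\otimes\ee_0,\qquad E^k_{g,r}(f)\perp S^k_g.
\]
\end{prop}

\begin{proof}
Consider the positive definite form~$Q_\tau(c,d)=cyc^t+(cx+d)y^{-1}(cx+d)^t$ on row vectors~$(c,d)\in\RR^{2g}$. Let~$|W|_\tau$ be the covolume of a lattice~$W$ in its real span with respect to~$Q_\tau$. The Gram matrix of the last~$g$ rows of~$\gamma$ is~$(\im\gamma\tau)^{-1}$, so that
\[
|W_\gamma|_\tau^2=\det(\im\gamma\tau)^*/\det(\im\gamma\tau).
\]
Since~$\det y^{k/2}|f|$ is bounded on~$\HH_r$ and~$\rho_g$ is unitary, we obtain
\begin{equation}\label{eq:major}
|(\tilde f|\gamma)(\tau)|\le C\big(\det y\cdot|W_\gamma|_\tau^2\big)^{-k/2}.
\end{equation}
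The classical majorant~$\sum_W|W|_{iI}^{-s}$, summed over the primitive isotropic~$W$ of rank~$g-r$, converges for real~$s>g+r+1$. This is Godement's criterion~\cite{Bor66} for~$C_{g,r}$; see also~\cite[Section~5]{Kli90}. The inverse of the least eigenvalue of~$Q_\tau$ is locally bounded and has polynomial growth on~$\mathcal F_g$. Hence the sum over~$\gamma$ of the bounds~\eqref{eq:major} converges locally uniformly and has polynomial growth on~$\mathcal F_g$. In particular~$E^k_{g,r}(f)\in M^k_g$.

Now let~$\tau=\sm{\tau'}00{it}$, so that~$Q_\tau=Q_{\tau'}+tc_g^2+t^{-1}d_g^2$. By the Cauchy--Binet formula, $t|W|_\tau^2$ is a polynomial in~$t$ with nonnegative coefficients. If it is constant, then all Pl\"ucker coordinates of~$W$ not involving~$d_g$ vanish, and so~$W$ contains~$u=(0,\dots,0,1)$. Therefore the bound~\eqref{eq:major} is nonincreasing in~$t$, and tends to zero unless~$u\in W_\gamma$. The lattices containing~$u$ are the~$W'\oplus\ZZ u$ with~$W'\subset\ZZ^{2g-2}$ primitive isotropic of rank~$g-1-r$. They are represented by~$C_{g-1,r}\backslash\Mp_{2g-2}(\ZZ)$, and their terms add up to~$E^k_{g-1,r}(f)(\tau')\otimes\ee_0$ for every~$t$. Dominated convergence gives the formula for~$\Phi$.

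Finally, let~$f'\in S^k_g$. The polynomial bound allows us to unfold, and we get
\[
\pet{E^k_{g,r}(f)}{f'}=\int_{C_{g,r}\backslash\HH_g}\langle f(\tau^*)\otimes\ee_0,f'(\tau)\rangle\det y^{k-g-1}\,dx\,dy .
\]
Integrate first over the lower right block of~$x$ modulo~$\Sym_{g-r}(\ZZ)$. This retains the Fourier terms of~$f'$ whose index has zero lower right block. A cusp form has no such terms.
\end{proof}

Applying~$\Phi$ and using induction on~$g$, we see that for~$k>2g$ the maps~$E^k_{g,r}$ are injective and the sum~\eqref{eq:mod} is direct.

\section{Cohomology and the Kudla--Millson theta function}

We now recall the geometric objects that appear in Theorem~\ref{thm:main}. We may assume that~$\Gamma$ is torsion free. Indeed, pullback to a finite Galois cover identifies the forms and classes on~$X$ with the invariant ones on the cover, compatibly with~$\LL$, $\Lambda$ and~$\Theta_g$. Then~$X$ is a complete K\"ahler manifold of finite volume.

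\subsection{Harmonic forms and primitive classes}
Let~$(\cdot,\cdot)_X$ be the~$L^2$-product of forms, and let~$\mathcal H^j(X)$ be the space of square-integrable harmonic~$j$-forms. Cohomology has complex coefficients.

\begin{thm}\label{thm:L2}
Assume~\eqref{eq:range}. For~$j\le2g$, the natural maps~$\mathcal H^j(X)\to H^j_{(2)}(X)\to H^j(X)$ are isomorphisms of Hodge structures.
\end{thm}

In degrees below the codimension of the Baily--Borel boundary, which is at least~$n-1$, this follows from Zucker's conjecture~\cite{Loo88,SS90} and~\cite[Theorem~5.4]{HZ01}; see~\cite[Example~3.4]{BLMM17}. The remaining case, degree two on a Siegel threefold, is due to Weissauer~\cite{Wss88}. We identify the three spaces from now on.

The operators~$\LL$ and~$\Lambda$ are bounded and commute with the Laplacian, so they act on~$\mathcal H^*(X)$. The space~$H_0^{r,r}(X)$ consists of the~$(r,r)$-classes whose representative in~$\mathcal H^{2r}(X)$ is primitive. Under~\eqref{eq:range}, the pointwise Lefschetz decomposition of harmonic forms gives~\eqref{eq:lef}, and shows that~$\LL^{g-r}$ is injective on~$H^{r,r}_0(X)$.

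\subsection{The theta function and its lift}\label{sec:KM}
View~$z\in\DD$ as an oriented negative plane in~$V$. Choose an orthogonal basis~$b_1,\dots,b_{n+2}$ of~$V$ with~$(b_p,b_p)=\epsilon_p=\pm1$, such that~$b_{n+1},b_{n+2}$ is an oriented basis of~$z$. Let~$\|\cdot\|_z$ be the Euclidean norm for which this basis is orthonormal. After scaling, the matrix entries on~$T_z\DD=\operatorname{Hom}(z,z^\perp)$ form an orthonormal basis~$\alpha_1,\beta_1,\dots,\alpha_n,\beta_n$ of~$T_z^*\DD$ with~$\omega=\sum_p\alpha_p\wedge\beta_p$.

For~$v\in V^g$ write~$v_j=\sum_pv_{pj}b_p$ and~$\partial_{pj}=\partial/\partial v_{pj}$. The Gaussian and the creation and annihilation operators are
\[
\varphi^\circ(v)=\exp\Big(-\pi\sum_{p,j}v_{pj}^2\Big),\qquad a^\pm_{pj}=v_{pj}\mp\frac1{2\pi}\partial_{pj}.
\]
The~$a^+_{pj}$ commute with one another, and~$a^-_{pj}\varphi^\circ=0$. The \emph{Kudla--Millson Schwartz form}~\cite{KM86} is given at~$z$ by
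\begin{equation}\label{eq:KM}
\varphi_g=\pi^g(\mathcal A_1\wedge\mathcal B_1\wedge\dots\wedge\mathcal A_g\wedge\mathcal B_g)\varphi^\circ,
\qquad\mathcal A_j=\sum_{p=1}^na^+_{pj}\alpha_p,\quad\mathcal B_j=\sum_{p=1}^na^+_{pj}\beta_p.
\end{equation}
Thus~$\varphi_g(v)=\varphi_1(v_1)\wedge\dots\wedge\varphi_1(v_g)$ and~$\varphi_1(0)=-\omega$. The \emph{Kudla--Millson theta function} is
\[
\Theta_g(\tau)=\det y^{-k/2}\,\theta\big(T_xU_{y^{1/2}}\varphi_g\big)=\sum_{\lambda\in(L')^g}\varphi_g(\lambda y^{1/2})\,e\big(\tr q(\lambda)x\big)\,\ee_\lambda,
\]
where~$U_{y^{1/2}}$ is taken with~$\phi>0$. We put~$\Theta_0=1$.

\begin{thm}[Kudla--Millson~\cite{KM86,KM90}]\label{thm:KM}
The form~$\varphi_g$ is closed of type~$(g,g)$, and the stabilizer of~$iI$ in~$\Mp_{2g}(\RR)$ acts on it by the character~$(M,\phi)\mapsto\phi(iI)^{-2k}$. Hence~$\Theta_g(\tau)$ is a closed~$(g,g)$-form on~$X$, and~$\Theta_g|\gamma=\Theta_g$ for~$\gamma\in\Mp_{2g}(\ZZ)$. Its de Rham class lies in~$M^k_g\otimes H^{2g}(X)$ and equals
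\[
[\Theta_g](\tau)=\sum_{\mu\in D_L^g}\sum_{T\ge0}[Z(T,\mu)]\wedge[-\omega]^{g-\operatorname{rk}T}\,e(\tr T\tau)\,\ee_\mu,
\]
where~$Z(T,\mu)$ is the special cycle defined by the~$\lambda\in\mu+L^g$ with~$q(\lambda)=T$.
\end{thm}

The coefficients are algebraic classes, so~$[\Theta_g]\in M^k_g\otimes H^{g,g}(X)$ under~\eqref{eq:range}.

The growth of the lift is controlled by Weil's criterion, as in~\cite[Proposition~4.1]{BF10}.

\begin{lemma}\label{lem:growth}
Let~$f\in S^k_g$. Then~$\eta_f=\pet{\Theta_g}f$ is a smooth closed~$(g,g)$-form with class~$\pet{[\Theta_g]}f$. The pointwise norms of~$\eta_f$ and of~$\Theta_g(\tau)$ lie in~$L^1(X)$ if~$g<n-1$, and in~$L^2(X)$ if~$2g<n-1$.
\end{lemma}

\begin{proof}
By~\eqref{eq:KM} we have~$|\varphi_g(v)|\le C\exp(-\sum_j\|v_j\|_z^2)$, with~$C$ independent of~$z$. For~$y\ge cI$ this gives
\[
|\Theta_g(\tau,z)|\le C\vartheta_c(z)^g,\qquad\text{where }\vartheta_c(z)=\sum_{\lambda\in L'}\exp\big(-c\|\lambda\|_z^2\big).
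\]
In the same way, every derivative of~$\Theta_g$ in~$z$ is bounded on~$\mathcal F_g$, locally uniformly in~$z$. So the Petersson integral commutes with differentiation in~$z$ and with integration over compact cycles, which proves the first claim. We also obtain~$|\eta_f|\le C'\vartheta_c^g$.

By Weil's convergence criterion~\cite[Proposition~8]{Wei65}, the theta series~$\vartheta_c^m$ of genus~$m$ is integrable on~$X$ if~$m+1<n+2-w$, where~$w$ is the Witt index of~$L\otimes\QQ$. Since~$w\le2$, this holds for~$m<n-1$. Take~$m=g$ and~$m=2g$.
\end{proof}

In particular, for~$2g<n-1$ the form~$\Theta_g(\tau)$ itself represents~$[\Theta_g](\tau)$ in~$L^2$-cohomology.

\section{The primitivity of the Kudla--Millson lift}

This section contains the main argument. We first prove Theorem~\ref{thm:pointwise}, and then pass from forms to classes.

\subsection{Raising operators and the dual Lefschetz operator}
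Fix~$z\in\DD$ and the coordinates of Section~\ref{sec:KM}. For~$1\le j,l\le g$ define the \emph{raising operator}
\[
R_{jl}=\sum_{p\le n}a^+_{pj}a^+_{pl}-\sum_{p>n}a^-_{pj}a^-_{pl}.
\]
For~$f\in S^k_g$ and~$h=(M,\phi)\in\Mp_{2g}(\RR)$ put~$f^\#(h)=\phi(iI)^{-2k}f(M\cdot iI)$. Consider the linear functional
\[
\ell_f(\psi)=\int_{\Mp_{2g}(\ZZ)\backslash\Mp_{2g}(\RR)}\langle\theta(h\psi),f^\#(h)\rangle\,dh,\qquad\psi\in\mathcal S(V^g).
\]
The integrand is well defined by~\eqref{eq:theta}. On a Siegel set~$\theta(h\psi)$ has moderate growth, while~$f^\#$ and its derivatives decrease rapidly. Hence the integral converges, and we may integrate by parts with respect to left-invariant vector fields. Since~$\varphi_g$ has weight~$k$ by Theorem~\ref{thm:KM}, for a suitable Haar measure we have
\begin{equation}\label{eq:ell}
\eta_f(z)=\ell_f(\varphi_g),
\end{equation}
where~$\ell_f$ is applied to the first factor of~$\mathcal S(V^g)\otimes\bigwedge T_z^*\DD$.

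\begin{lemma}\label{lem:parts}
We have~$\ell_f(R_{jl}\psi)=0$ for all~$\psi\in\mathcal S(V^g)$ and all~$j,l$.
\end{lemma}

\begin{proof}
Let~$B\in\Sym_g(\RR)$. Differentiating~\eqref{eq:schr} and conjugating by the Fourier transform, we find that the elements~$\sm B00{-B}$, $\sm0B00$ and~$\sm00B0$ of~$\mathfrak{sp}_{2g}(\RR)$ act respectively by
\[
\sum_{p,j,l}B_{jl}\big(v_{pj}\partial_{pl}+\tfrac12\delta_{jl}\big),\qquad
\pi i\sum_{p,j,l}\epsilon_pB_{jl}v_{pj}v_{pl},\qquad
\frac i{4\pi}\sum_{p,j,l}\epsilon_pB_{jl}\partial_{pj}\partial_{pl}.
\]
Therefore~$Y=\sm B{iB}{iB}{-B}$ acts by~$-\pi\sum_{j,l}B_{jl}R_{jl}$.

The complex conjugate~$\overline Y$ satisfies~$\overline Y\binom{iI}{I}=0$. Locally, $f^\#(h)$ is a holomorphic function of the matrix~$M\binom{iI}{I}$. Hence~$\overline Yf^\#=0$, and integration by parts gives
\[
\ell_f(Y\psi)=-\int\langle\theta(h\psi),\overline Yf^\#(h)\rangle\,dh=0 .
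\]
The claim follows, because~$B$ is arbitrary and~$R_{jl}=R_{lj}$.
\end{proof}

\begin{lemma}\label{lem:local}
There are~$\psi_{jl}\in\mathcal S(V^g)\otimes\bigwedge^{2g-2}T_z^*\DD$ such that~$\Lambda\varphi_g=\sum_{j,l}R_{jl}\psi_{jl}$.
\end{lemma}

\begin{proof}
We have~$\Lambda=\sum_{p\le n}\iota(\beta_p)\iota(\alpha_p)$, where~$\iota$ denotes contraction. Apply the Leibniz rule to~\eqref{eq:KM}. The operator~$\iota(\alpha_p)$ replaces one factor~$\mathcal A_j$ by~$\pm a^+_{pj}$, and~$\iota(\beta_p)$ replaces one factor~$\mathcal B_l$ by~$\pm a^+_{pl}$. The signs depend only on the positions of the factors, and not on~$p$. Hence
\[
\Lambda\varphi_g=\sum_{j,l}\Big(\sum_{p\le n}a^+_{pj}a^+_{pl}\Big)\psi_{jl},
\]
where~$\psi_{jl}$ is, up to sign, the expression~\eqref{eq:KM} with~$\mathcal A_j$ and~$\mathcal B_l$ deleted. The variables~$v_{pm}$ with~$p>n$ enter~$\psi_{jl}$ only through the Gaussian. So~$a^-_{pm}\psi_{jl}=0$ for~$p>n$ and all~$m$, and we may replace the inner sum by~$R_{jl}$.
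\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
By~\eqref{eq:ell} and the two lemmas,
\[
\Lambda\eta_f(z)=\ell_f(\Lambda\varphi_g)=\sum_{j,l}\ell_f(R_{jl}\psi_{jl})=0.\qedhere
\]
\end{proof}

\subsection{From primitive forms to primitive classes}
When~$\eta_f$ is square-integrable, the passage to cohomology is immediate. For~$(n,g)=(3,1)$, Lemma~\ref{lem:growth} gives only integrability, and the next lemma is needed for this case alone. Its proof applies the minimal norm argument of~\cite{AB40} to Hecke translates; for a related use of such translates see~\cite{Ven01}.

\begin{lemma}\label{lem:L1}
Let~$n=3$. If~$\xi$ is a smooth exact~$2$-form with~$|\xi|\in L^1(X)$, then~$(\xi,\omega)_X=0$.
\end{lemma}

\begin{proof}
We have~$[\omega]\ne0$ by Theorem~\ref{thm:L2}. By Poincar\'e duality there is a smooth, real, compactly supported, coclosed~$2$-form~$\kappa$ with~$(\kappa,\omega)_X=1$. Let~$\mathcal K$ be the convex set of all such forms with~$\sup|\kappa|\le C$, where~$C$ is so large that~$\mathcal K\neq\emptyset$. Let~$\kappa_0$ be the unique element of least norm in the~$L^2$-closure of~$\mathcal K$.

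Let~$\sigma$ be a rational element of the identity component~$\SO(V)^\circ$, and write~$\Gamma\sigma\Gamma=\bigsqcup_{i=1}^N\Gamma\sigma_i$. The Hecke operator~$\kappa\mapsto N^{-1}\sum_i\sigma_i^*\kappa$ preserves~$\mathcal K$. On a common finite cover of~$X$, every~$\sigma_i^*\kappa$ has the same~$L^2$-norm as~$\kappa$. So the operator does not increase the norm, and preserves it only if all~$\sigma_i^*\kappa$ are equal. By the choice of~$\kappa_0$ this forces~$\sigma^*\kappa_0=\kappa_0$. Rational elements are dense in~$\SO(V)^\circ$, hence~$\kappa_0$ is an invariant~$2$-form, that is, a multiple of~$\omega$. It is nonzero since~$(\kappa_0,\omega)_X=1$.

Stokes' theorem gives~$(\xi,\kappa)_X=0$ for all~$\kappa\in\mathcal K$. Some sequence in~$\mathcal K$ tends to~$\kappa_0$ almost everywhere, so~$(\xi,\kappa_0)_X=0$ by dominated convergence.
\end{proof}

\begin{cor}\label{cor:prim}
Assume~\eqref{eq:range}. Then~$\pet{[\Theta_g]}f\in H_0^{g,g}(X)$ for every~$f\in S^k_g$.
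\end{cor}

\begin{proof}
The class in question is~$[\eta_f]\in H^{g,g}(X)$. Since~$\eta_f$ is closed of type~$(g,g)$, it is annihilated by~$\partial$ and~$\bar\partial$. It is annihilated by~$\Lambda$ by Theorem~\ref{thm:pointwise}. The K\"ahler identities now show that it is coclosed, hence harmonic; this recovers the harmonicity of the lift proved in~\cite[Theorem~4.1]{KM88}. If~$2g<n-1$, then~$\eta_f$ is a primitive element of~$\mathcal H^{2g}(X)$ by Lemma~\ref{lem:growth}, and we are done.

Let~$(n,g)=(3,1)$, and let~$\eta\in\mathcal H^2(X)$ represent~$[\eta_f]$. The exact form~$\eta-\eta_f$ is integrable, by Lemma~\ref{lem:growth} and because~$X$ has finite volume. Lemma~\ref{lem:L1} yields~$(\Lambda\eta,1)_X=(\Lambda\eta_f,1)_X=0$. As~$\Lambda\eta\in\mathcal H^0(X)$ is constant, it vanishes.
\end{proof}

\section{The Lefschetz components of \texorpdfstring{$[\Theta_g]$}{the theta class}}

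We conclude by showing that the Lefschetz components of~$[\Theta_g]$ have the two properties of Proposition~\ref{prop:klingen}, and that these properties determine them.

\subsection{A recursion in the genus}
We start from an identity found in~\cite[Section~6]{BZ}. Since~$\varphi_g$ is a wedge product, we have
\[
\Theta_g\sm\tau00{it}=\sum_{\lambda\in L'}\big(\Theta_{g-1}(\tau)\wedge\varphi_1(\sqrt t\lambda)\big)\otimes\ee_\lambda .
\]
As~$t\to\infty$, the sum over~$\lambda\ne0$ tends to zero locally uniformly on~$\DD$. Recalling that~$\varphi_1(0)=-\omega$ and integrating over compact cycles, we obtain
\begin{equation}\label{eq:Phi}
\Phi[\Theta_g]=-\LL[\Theta_{g-1}]\otimes\ee_0 .
\end{equation}

Assume~\eqref{eq:range}. By~\eqref{eq:lef}, there are unique~$F_{g,r}\in M^k_g\otimes H_0^{r,r}(X)$ with
\begin{equation}\label{eq:F}
[\Theta_g]=\sum_{r=0}^g(-\LL)^{g-r}F_{g,r}.
\end{equation}
The same holds in every smaller genus. Note that~$F_{r,r}=[\Theta_r]_0$ and~$F_{0,0}=1$.

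\begin{thm}\label{thm:general}
Let~$g\ge1$ satisfy~\eqref{eq:range}.
\begin{enumerate}
\item[(i)] The primitive part~$F_{g,g}$ lies in~$S^k_g\otimes H^{g,g}_0(X)$.
\item[(ii)] For~$r<g$, the form~$F_{g,r}$ is the only element of~$M^k_g\otimes H_0^{r,r}(X)$ such that
\[
\Phi F_{g,r}=F_{g-1,r}\otimes\ee_0\qquad\text{and}\qquad F_{g,r}\perp S^k_g.
\]
\item[(iii)] If~$r<g$ and~$k>g+r+1$, then~$F_{g,r}=E^k_{g,r}([\Theta_r]_0)$.
\end{enumerate}
\end{thm}

\begin{proof}
Insert~\eqref{eq:F} in both sides of~\eqref{eq:Phi} and compare Lefschetz components. This gives~$\Phi F_{g,g}=0$, which is~(i), and~$\Phi F_{g,r}=F_{g-1,r}\otimes\ee_0$ for~$r<g$.

For~$f\in S^k_g$, the class~$\sum_r(-\LL)^{g-r}\pet{F_{g,r}}f$ is primitive by Corollary~\ref{cor:prim}. Hence~$\pet{F_{g,r}}f=0$ for~$r<g$. Two forms with the properties in~(ii) differ by a cusp form orthogonal to all cusp forms, so they are equal.

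We prove~(iii) by induction on~$g$. The form~$[\Theta_r]_0$ is cuspidal by~(i). The equality~$F_{g-1,r}=E^k_{g-1,r}([\Theta_r]_0)$ is trivial if~$r=g-1$, and holds by induction otherwise. By Proposition~\ref{prop:klingen}, the form~$E^k_{g,r}([\Theta_r]_0)$ then has both properties in~(ii).
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypothesis implies~\eqref{eq:range} and is equivalent to~$k>2g$. So Theorem~\ref{thm:general}~(iii) applies to every~$r<g$. Together with~(i), it turns~\eqref{eq:F} into~\eqref{eq:dec}, with~$r$-th summand in~$M^k_{g,r}\otimes\LL^{g-r}H_0^{r,r}(X)$. In particular~$[\Theta_g]$ is an almost cusp form. Applying~$\LL\circ\Kl^k_{g,g-1}$ to~\eqref{eq:dec} in genus~$g-1$, we find
\[
\LL\circ\Kl^k_{g,g-1}\big([\Theta_{g-1}]\big)=-\sum_{r=0}^{g-1}(-\LL)^{g-r}E^k_{g,r}\big([\Theta_r]_0\big)=[\Theta_g]_0-[\Theta_g],
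\]
which is~\eqref{eq:primpart}. The de Rham and the~$L^2$ versions are equivalent by Theorem~\ref{thm:L2}.
\end{proof}

\subsection{The image of the lift}
The following consequence contains~\cite[Theorem~1.2]{BZ} and extends it to the range~\eqref{eq:range}. The lift used there is the complex conjugate of ours. This does not change the image, which is spanned by real classes.

\begin{cor}
Let~$g\geq1$ satisfy~\eqref{eq:range}. The image of the map~$f\mapsto[\eta_f]$ on~$S^k_g$ is the span of the primitive parts~$[Z(T,\mu)]_0$ with~$T>0$. It equals~$H_0^{g,g}(X)$ if the Fourier coefficients of~$[\Theta_g]$ span~$H^{g,g}(X)$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:general} we have~$[\eta_f]=\pet{F_{g,g}}f$, and~$F_{g,g}$ is a cusp form. The Petersson product is nondegenerate on~$S^k_g$, so the image is the smallest subspace~$U$ with~$F_{g,g}\in S^k_g\otimes U$. This is the span of the Fourier coefficients of~$F_{g,g}$. These are the primitive parts of the coefficients of~$[\Theta_g]$, and they vanish for singular~$T$.
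\end{proof}

\end{document}
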